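# Absence of early roughening in polynuclear growth: exact layer coverages in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kashchiev approximation to polynuclear growth roughens as $t^{1/2}$ in every dimension $d$. We remove the approximation and solve the growth model itself for $d\to\infty$, for any convex island shape and up to order $d\log^2d$ layers. The layers become independent, time-shifted copies of the first one, with explicit coverages. Growth remains layer-by-layer for all times $o(d^2\log^2d)$, beyond the time $d^2$ at which the Kashchiev interface roughens.

---

A growing interface is usually characterized by its mean square width $W(t)$, which on an infinite substrate is expected to increase as $t^{2\beta}$. Polynuclear growth (PNG), in which islands nucleate at random and spread at constant speed, is a standard testing ground for the Kardar-Parisi-Zhang theory of this roughening [1]. In one spatial dimension its height distribution is known exactly, and $\beta=1/3$ [2]. In higher dimensions the layer coverages have been accessible only through approximate closures.

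The best known closure is due to Kashchiev [3]. Bartelt and Evans [4] suggested that it has non-trivial exponents, but Newman and Volmer (NV) [5] found $W(t)\sim b(d)t$ for all $d$. NV asked where the mean-field assumption enters, and whether it can be relaxed without losing solvability. Ben-Naim et al. [6] confirmed their result and proposed another closure, which gives a smooth interface. For the unapproximated model with $d\ge2$ there are velocity bounds [7] and concentration estimates, reviewed in [8]. Variance bounds $t^{1-\epsilon}$ have recently been proved for the related problem of isotropic first-passage percolation [9]. None of these rigorous results determines a distribution.

Here we determine the joint distribution of the layers of the true model in high dimensions, and use it to answer the questions of NV. Time and dimension grow together, so we make no claim about $\beta$ for the true model at fixed $d$. Barriers and cyclic rotations are borrowed from the theory of branching random walks [10]. Poisson approximation was used for first-passage percolation on the hypercube in [11], and our upper barrier resembles the cutoff of Brunet and Derrida [12].

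Put $n=d+1$. Let the island shape $K\subset\mathbb R^d$ be a convex body with the origin in its interior, in units such that its volume is $|K|=n$. Events form a Poisson process $\Pi$ of unit intensity in $\mathbb R^d\times\mathbb R$, and those at positive times nucleate islands. Write $T(z)$ for the time of a point $z$. We say that $(x',t')$ is *below* $(x,t)$ if $t'<t$ and $x-x'\in(t-t')K$.

A *$k$-chain* below an apex $z_0$ is a sequence of events $z_1,\dots,z_k$, each below its predecessor. It is *admissible* if $T(z_k)>0$. The height $h(x,t)$ of the initially flat interface is the greatest length of an admissible chain below $(x,t)$. Let $\tau_k(x)$ be the time at which layer $k$ reaches $x$. The coverage of that layer is $\theta_k(t)=P(\tau_k(x)\le t)$, and $W(t)=\operatorname{Var}h(x,t)$.

The first layer obeys the Kolmogorov-Avrami law $\theta_1=1-e^{-t^n}$. The Kashchiev model starts from $\theta^{\rm K}_1=\theta_1$ and sets

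$$\theta^{\rm K}_{k+1}(t)=\int_0^t\theta_1(t-t')\,d\theta^{\rm K}_k(t').\tag{1}$$

Our solution involves the mean number $\mu_k$ of admissible $k$-chains, and the velocity $v_*$ that appears as the upper bound in [7]:

$$\mu_k(t)=\frac{(n!)^k\,t^{nk}}{(nk)!},\qquad v_*=\frac{e\,(n!)^{1/n}}{n}.$$

It also involves the distribution function $\Psi$ of the range of a standard Brownian bridge [13], evaluated at $a_k$:

$$\Psi(a)=\sum_{m\in\mathbb Z}(1-4m^2a^2)e^{-2m^2a^2},\qquad a_k=\frac{\sqrt n\,\log n}{2\sqrt k}.$$

This function is continuous and positive for $a>0$. Define $t_k$ by $\Psi(a_k)\mu_k(t_k)=k$. For $k=O(n\log^2n)$, Stirling's formula gives

$$v_*t_k=k+\frac1n\log\frac{\sqrt{2\pi n}\;k^{3/2}}{\Psi(a_k)}+o(1/n).\tag{2}$$

**Result A.** *Fix $A$ and $r$, and let $d\to\infty$. Uniformly in $K$, in the positions $x_i$, in the layers $1\le k_i\le An\log^2n$ and in $|u_i|\le A$,*

$$P\Big(\tau_{k_i}(x_i)>t_{k_i}+\frac{u_i}n\ \text{ for }i=1,\dots,r\Big)=\prod_k e^{-V_k}+o(1),\tag{3}$$

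*where*

$$V_k=\frac1{|K|}\,\Big|\bigcup_{i:\,k_i=k}\big(x_i-(1+u_i/n)K\big)\Big|.$$

*In particular, uniformly in $t\geq0$ and $k\le An\log^2n$,*

$$\theta_k(t)=1-\exp\left[-\frac{\Psi(a_k)}{k}\,\frac{(n!)^k\,t^{nk}}{(nk)!}\right]+o(1).\tag{4}$$

*Each moment of $n(\tau_k-t_k)$ converges, uniformly in these $k$, to that of the logarithm of a unit exponential variable. Thus $\operatorname{Var}\tau_k\sim\pi^2/(6n^2)$, independently of $k$.*

Equation (3) says that the layers are independent, and that each has the spatial correlations of the first. The factor $\Psi(a_k)$ tends to one precisely when $k=o(n\log^2n)$.

**Result B.** *Fix $\delta>0$ and let $t=o(n^2\log^2n)$. Let $\mathcal B$ be the event that*

$$\lfloor v_*t-\delta\rfloor\le h(x,t)\le\lfloor v_*t+\delta\rfloor\tag{5}$$

*fails. There is $c(\delta)>0$ such that $E[1+h^2;\mathcal B]\le e^{-c(\delta)n}$ for large $d$, uniformly in $K$. Hence $W(t)\le\frac14+o(1)$, and $W(t)$ is exponentially small in $d$ when $v_*t$ is farther than $\delta$ from the integers.*

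In the derivations $n$ is large, and positive constants $c,C$ depend only on the fixed parameters. A quantity is *negligible* if it is smaller than every power of $1/n$.

We begin by representing chains as random walks. Write $z_{j-1}-z_j=s_j(U_j,1)$ with $U_j\in K$. The volume element of a step is $ns^{n-1}ds$ times the uniform law of $U$. With $\lambda=nv_*$ we have

$$ns^{n-1}=e^{\lambda s-n}\;\frac{\lambda^ns^{n-1}e^{-\lambda s}}{(n-1)!}.$$

Let $\mathbf P$ be the law under which all $s_j$ and $U_j$ are independent, $U_j$ is uniform in $K$, and $\lambda s_j$ is a sum of $n$ independent unit exponentials. Define the *lags* of a $k$-chain below $(x,t)$ by

$$S_j=n(k-j)-\lambda T(z_j),\qquad 0\le j\le k.$$

Then $S_0=-y$, where $y=\lambda t-nk$. The increments $\lambda s_j-n$ have mean zero and variance $n$ under $\mathbf P$, and admissibility means $S_k<0$. The Mecke formula [14] gives, for any property $\mathcal A$,

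$$E\,\#\{k\text{-chains with }\mathcal A\}=\mathbf E\big[e^{S_k-S_0};\mathcal A\big].\tag{6}$$

In particular $\theta_k(t)\le\mu_k(t)\le e^y$, and a point with lag $S$ has on average at most $e^{-S}$ admissible continuations.

The central step is to isolate a class of chains whose number is nearly Poisson. Take $r$ apexes $p_i$, with layer numbers $k_i\le n^3$ and $|y_i|\le n/100$. Fix $0<\epsilon<1$, choose $f\ge n^{1/4}$, and put

$$L=\tfrac12n\log n,\qquad m_0=n/\log^2n.$$

Call a step *regular* if $|\lambda s-n|\le n/100$. Let $w_m(u,z)$ be the volume of the set of $(m-1)$-tuples leading from $u$ down to $z$ in $m$ regular steps. A $k_i$-chain below $p_i$ is *good* if:

(i) it is admissible, and $f\le S_j\le(1-\epsilon)L$ for $0<j<k_i$;

(ii) $|S_j-S_l|\le n/100$ whenever $|j-l|\le m_0$, so that all steps are regular;

(iii) no $z_j$ with $j\ge2$ is one regular step below any apex, and $w_2(u,z_j)\le e^{-n/100}$ for all $j\ge1$ and all $u$ among the apexes and the points of the chain.

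Let $N$ count the chains that are good for at least one apex. We claim that

$$\mathbf P\big(\text{(iii) fails}\mid s_1,s_2,\dots\big)\le e^{-cn}\quad\text{when (ii) holds},\tag{7}$$

$$\big|P(N=0)-e^{-EN}\big|\le n^C\big(e^{-f}+e^{-n/100}\big).\tag{8}$$

Both claims rest on the sharp Young inequality [15]. For $m$ functions on $\mathbb R^d$ and $p=m/(m-1)$, it reads

$$\|g_1*\dots*g_m\|_\infty\le\big(p^{m-1}/m\big)^{d/2}\prod_i\|g_i\|_p.$$

Here $p^{m-1}\le e$. For a regular step, $|sK|$ lies between $e^{-0.011n}$ and $e^{0.011n}$. A convolution of $m\ge3$ uniform densities on such bodies $\pm sK$ is therefore at most

$$D_m=(e/m)^{d/2}e^{0.011n}\le e^{-0.038n}.$$

Put $\Delta=\lambda(T(u)-T(z))-nm$. Then $w_m(u,z)$ equals $e^\Delta$ times the density at $z$ of the $m$-step walk from $u$, restricted to regular steps. The total duration has density at most $\lambda$, so

$$w_m(u,z)\le\lambda e^\Delta D_m\qquad(m\ge3).\tag{9}$$

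To obtain (7), average $w_2(u,z_j)$ over $U_j$. This produces a threefold convolution, and $\Delta\le0.02n$ whenever $w_2\ne0$. The average is thus at most $\lambda e^{-0.018n}$. Similarly, averaging over $U_{j-1}$ and $U_j$ shows that $z_j$, for $j\ge2$, is one regular step below a given apex with probability at most $e^{0.011n}D_3$. Markov's inequality and a union bound give (7).

For (8) we use the Chen-Stein bound [16]: the total variation distance of $N$ from a Poisson variable of equal mean is at most $E|N+1-N^s|$, where $N^s$ is any size-biased version of $N$. By the Mecke formula, $N^s$ is obtained by adding to $\Pi$ an independent chain $\gamma=(z_1,\dots,z_k)$, drawn from the normalized volume measure on good chains. Hence $N^s-N-1$ counts the good chains $\gamma'\ne\gamma$ that use a point of $\gamma$.

A regular step between two points of $\gamma$ must join consecutive points. By (iii), a regular step from an apex to $\gamma$ must end at $z_1$. A good chain contained in $\gamma$ is therefore an initial segment, of some length $k'$. The lags of $z_1$ in the two chains differ by $n(k-k')$, and both lie within $n/50$ of zero, so $k'=k$.

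It follows that each $\gamma'$ has points outside $\gamma$. Their maximal runs are of two kinds. A *detour* leads in $m\ge2$ steps from an apex or a point of $\gamma$ to a point of $\gamma$. A *tail* leaves $\gamma$ and does not return. A tail starts at a lag of at least $f$, so the possible tails have volume at most $e^{-f}$. The detours with given ends and length have volume at most $e^{-n/100}$, for the following reasons.

- For $m=2$ this is condition (iii) for $\gamma$.
- For $3\le m\le m_0$, condition (ii) for $\gamma'$ gives $\Delta\le n/100$, and (9) applies.
- For $m>m_0$, condition (i) for $\gamma'$ gives $\Delta\le(1-\epsilon)L+n/100$, while $D_m\le e^{-(1-o(1))L}$.

The ends and length of a run can be chosen in at most $n^{10}$ ways. Between runs, $\gamma'$ follows $\gamma$. The Mecke formula now yields

$$E(N^s-N-1)\le r\sum_{\ell\ge1}\big[n^{10}(e^{-f}+e^{-n/100})\big]^\ell,$$

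which proves (8).

We next compute the mean number of chains confined between two barriers. Until Result A is proved we take $f=n^{1/4}$, $k\le An\log^2n$ and $|y|\le f/2$. In this range $\mu_k(t)\sim e^y/\sqrt{2\pi nk}$. Let $I(\alpha,\alpha')$ be the mean number of admissible $k$-chains below $(x,t)$ with $\alpha\le S_j\le\alpha'$ for $0<j<k$. For $|\alpha|\le f$ and fixed $\kappa\in(0,\infty]$, we show that

$$I(\alpha,\kappa L)=\big[\Psi(\kappa a_k)+o(1)\big]\,\frac{\mu_k(t)}k.\tag{10}$$

The case $k=1$ is immediate, so let $k\ge2$. Let $Q$ be the normalized volume measure on admissible chains. Its density is proportional to $\prod s_j^{n-1}$ on $\sigma=\sum s_j<t$. Under $Q$, the sum $\sigma$ has distribution function $(\sigma/t)^{nk}$. It is independent of the proportions $s_j/\sigma$, which are those of $k$ independent gamma variables of shape $n$. Outside an event of negligible probability we therefore have $S_k\ge-f$ and $|\lambda s_j-n|\le n^{2/3}$ for all $j$. The bridge

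$$B_j=\lambda\big(s_1+\dots+s_j-j\sigma/k\big)$$

then satisfies $|B_j-S_j|\le f$.

Now replace $(s_1,s_k)$ by $(s_1+q/\lambda,\,s_k-q/\lambda)$, with $|q|\le2f$. This preserves $\sigma$ and Lebesgue measure, and raises every interior $B_j$ by $q$. Outside the negligible event it multiplies the density by $\exp O(fn^{-1/3})=1+o(1)$. We may thus move the lower barrier to zero, and it suffices to evaluate $Q(0\le B_j\le M\text{ for all }j)$ for $M=\kappa L+O(f)$.

Cyclic rotation of the durations preserves $Q$ and the range of $B$. Almost surely exactly one of the $k$ rotations makes $B$ non-negative. Hence

$$Q(0\le B_j\le M\text{ for all }j)=\frac1k\,Q(\max B-\min B\le M).$$

By Donsker's theorem for sums of $nk$ exponentials, the range divided by $\sqrt{nk}$ is tight, and its distribution function tends uniformly to $\Psi$ if $k\to\infty$. Since $L/\sqrt{nk}=a_k$ and $f=o(\sqrt n)$, this gives (10) for $k>n$. For $k\le n$ we have $a_k\to\infty$, and tightness suffices.

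We must also show that chains which are not good can be ignored. The Chernoff bound for gamma variables shows that (ii) fails with $\mathbf P$-probability at most $2k^2e^{-c\log^2n}$. By (6) and (7), the mean number of admissible chains violating (ii) or (iii) is $o(\mu_k/k)$. Applying (6) to initial segments gives

$$P(\text{some chain has }S_j<-f\text{ for some }j\geq1)\le ke^{y-f},\tag{11}$$

which is negligible.

Chains that rise above $(1+\epsilon)L$ need a different argument, because their mean number need not be small. We count the events they pass through instead. Let $\bar U$ and $\Sigma$ be the mean and covariance of the uniform law on $K$. Given regular durations, the vector $\xi_j=\sum_{l\le j}s_l(U_l-\bar U)$ is log-concave, and $\xi_j\cdot\Sigma^{-1}\xi_j$ has mean at most $2kd$. Borell's lemma [17] states that a norm of a log-concave vector exceeds $R$ times its root mean square with probability at most $Ce^{-cR}$, with absolute constants. Apart from a mean number $o(\mu_k/k)$, all admissible chains therefore stay in the tube

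$$\big\{(x-s\bar U-\xi,\ t-s):\ 0\le s\le t,\ \ \xi\cdot\Sigma^{-1}\xi\le2kd\log^4n\big\}.$$

The slicing theorem of Klartag and Lehec [18] states that $(\det\Sigma)^{1/2}\le C^d|K|$ with an absolute constant. (For spherical or cubic islands this is elementary.) The tube thus has volume at most

$$t\,n\,(Ck\log^4n)^{d/2}\le e^{(1+o(1))L}.$$

An event with lag above $(1+\epsilon)L$ has an admissible continuation with probability at most $e^{-(1+\epsilon)L}$. Summing over events in the tube and over the index $j$, we find that such an event exists with probability at most $ke^{-\epsilon L/2}$.

The remaining chains that are not good have mean number at most $I(-f,(1+\epsilon)L)-I(f,(1-\epsilon)L)$. By (10),

$$P(\text{some admissible $k$-chain is not good})\le\big[\Psi((1+\epsilon)a_k)-\Psi((1-\epsilon)a_k)+o(1)\big]\frac{\mu_k}k+o(1).\tag{12}$$

We can now prove Result A. Take the apexes $p_i=(x_i,\,t_{k_i}+u_i/n)$. By (2), each has $y_i=O(\log n)$ and bounded $\mu_{k_i}/k_i$. The event in (3) says that no $p_i$ has an admissible $k_i$-chain. By (8) and (12), its probability differs from $e^{-EN}$ by an amount that vanishes as $d\to\infty$ and then $\epsilon\to0$.

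In computing $EN$ we may drop (ii) and (iii), at a cost $o(1)$. Condition (i) involves only $k$ and the times of the events. Fix $z_1$, at time $t_k-s$, and integrate over $z_2,\dots,z_k$ subject to (i). The result is a function $F(s)$ that does not depend on the position of $z_1$. Layer $k$ therefore contributes

$$\int F(s)\,\Big|\bigcup_{i:\,k_i=k}\big(x_i-(s+u_i/n)K\big)\Big|\,ds,$$

where a body with negative scale factor is read as empty. For the single apex $(0,t_k)$ the corresponding integral is, by (10),

$$\int F(s)\,|sK|\,ds=\frac{\Psi((1-\epsilon)a_k)}{\Psi(a_k)}+o(1).$$

By (6), the region $|s-1|>n^{-1/4}$ is negligible in both integrals. Equation (3) follows on letting $\epsilon\to0$, provided that the ratio of the two volumes is $V_k+o(1)$ whenever $s\to1$.

To check this last point, put $K_i=-(1+u_i/n)K$. Dilates of $K$ are nested, so the ratio is $|\bigcup(x_i/s+K_i)|/|K|+o(1)$. By inclusion-exclusion it suffices to compare $|\bigcap(x_i/s+K_i)|$ with $|\bigcap(x_i+K_i)|$ for each set of indices. There is nothing to prove if both are $o(|K|)$. Otherwise pass to a subsequence on which one of them is at least $c|K|$. Call its centres $\xi_i$, so that the other has centres $(1+\zeta)\xi_i$ with $\zeta\to0$.

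Let $K'$ be the largest of the $K_i$. The function $g(\xi)=|K'\cap(K'+\xi)|/|K'|$ is even, equals one at the origin, and is log-concave by the Brunn-Minkowski inequality. Since $g(\xi_i-\xi_j)\ge c'$, we have $g(\zeta'(\xi_i-\xi_j))\ge c'^{\,|\zeta'|}\to1$ for any $\zeta'\to0$. Translating $K_i$ by $\zeta(\xi_i-\xi_j)$ therefore alters it by a volume $o(|K|)$. For fixed $j$, these translations turn one intersection into a translate of the other. This completes the proof of (3).

For $r=1$ we have $V_k\to e^u$, and also $\Psi(a_k)\mu_k(t_k+u/n)/k\to e^u$. This gives (4), which is uniform in $t$ by monotonicity.

Convergence of moments requires tail bounds. Equations (8), (10) and (11), with $\epsilon=\frac12$, show that throughout $|y|\le f/2$, up to negligible terms,

$$\theta_k(t)\le2\mu_k/k,\qquad 1-\theta_k(t)\le e^{-c\mu_k/k}.$$

At $t=t_k+u/n$ the quantity $\mu_k/k$ is comparable to $e^{v_*u}$, so these are uniform exponential tails in $u$. They also show that $|\lambda\tau_k-nk|>f/2$ has negligible probability. As explained below, $\tau_k$ is stochastically dominated by a sum of $k$ variables with law $\theta_1$. Each of its moments is thus at most a power of $n$, and the Cauchy-Schwarz inequality disposes of this last event. Result A is proved.

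We turn to Result B. The upper bound in (5), with its moment estimate, follows from $\theta_j(t)\le e^{n(v_*t-j)}$. For the lower bound put $k=\lfloor v_*t-\delta\rfloor$. We need $1-\theta_k(t)\le e^{-cn}$, which is clear for $k\le1$. For $k\ge2$, monotonicity lets us decrease $t$ until $y=5\rho n$, where $\rho\le\delta/5$ is a small constant. By (8), with $f=\rho n$ and $\epsilon=\frac13$, it suffices to show that $EN\ge e^{cn}$.

We make the lags follow the profile given by $\varphi_0=-5\rho n$, $\varphi_k=-2\rho n$ and

$$\varphi_j=3\rho n+\tfrac18\min(j-1,\ k-1-j,\ n)\log n\qquad(0<j<k).$$

Let $G_j$ be a centred Gaussian walk with $G_0=0$ and step variance $n$. Let $\mathcal C$ be the symmetric convex set of paths for which

- $|G_j|\le\frac18n\log n$ for all $j\le k$;
- $|G_k|\le\rho n/2$, and the oscillation over the first $n+1$ steps and over the last $n+1$ steps is at most $\rho n/2$ (use all steps if $k\le n$);
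- $|G_j-G_l|\le\rho n$ whenever $|j-l|\le m_0$.

By the strip estimate for Brownian motion, the first condition has probability at least $c\exp[-Ck/(n\log^2n)]=e^{-o(n)}$. Each of the three parts of the second has probability at least $n^{-C}$, and the third condition has probability tending to one. Symmetric convex sets are positively correlated under a centred Gaussian measure [19], so $G\in\mathcal C$ with probability $e^{-o(n)}$.

By the Cameron-Martin formula and the symmetry of $\mathcal C$, shifting this set by $\varphi-\varphi_0$ multiplies its probability by at least

$$\exp\Big[-\sum_j\frac{(\varphi_j-\varphi_{j-1})^2}{2n}\Big]\ge e^{-45\rho^2n-o(n)}.$$

The Komlós-Major-Tusnády theorem [20] couples the centred partial sums of $m$ unit exponentials to a Gaussian walk, with maximal error above $C\log m+x$ having probability at most $Ce^{-cx}$. Thus $|S_j-S_0-G_j|<\rho n$ for all $j$, except with probability $e^{-c_0\rho n}$, where $c_0$ is absolute. Choose $\rho\le\min(c_0/90,\,1/1200)$. The coupling then succeeds and $G$ lies in the shifted set with probability at least $e^{-45\rho^2n-o(n)}$.

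On this event the interior lags lie between $\rho n$ and $\frac23L$, and $-4\rho n<S_k<0$. Increments over at most $m_0$ steps do not exceed $12\rho n$. Conditions (i) and (ii) therefore hold, and $S_k-S_0\ge\rho n$. Equations (6) and (7) give

$$EN\ge\exp\big[\rho n-45\rho^2n-o(n)\big],$$

which proves Result B.

Finally we return to the questions of NV. Starting from $(x,t)$, move to the latest event below the current point, and repeat. This is the greedy construction behind the lower velocity bound of [7]. Each search ends at a stopping time in the backward direction, so the durations are independent with law $\theta_1$. The probability of completing $k$ steps before reaching time zero is therefore exactly $\theta_k^{\rm K}(t)$. In particular $\theta_k\ge\theta^{\rm K}_k$, which is the domination used above.

The mean-field assumption in (1) is thus the replacement of the longest chain by the greedy one. Its effect is to add up the timing errors of successive layers. It assigns to $\tau_k$ a variance $\sim k\pi^2/(6n^2)$, which by Result A is too large by a factor $k$. For $t/n^2\to\infty$, the Berry-Esseen theorem shows that the largest atom of the greedy height tends to zero, so the Kashchiev width diverges. In the window $n^2\ll t\ll n^2\log^2n$, Result B shows that the true $W(t)$ is still at most $\frac14+o(1)$. In the range of Result A the oscillations are asymptotically undamped, since (4) and (5) give the same pulse for every layer:

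$$W(t_k+u/n)\longrightarrow e^{-e^u}\big(1-e^{-e^u}\big).$$

The assumption can also be relaxed gradually. Optimize over $k$ steps at a time, by moving to the latest event that ends a $k$-chain below the current point. The same stopping argument gives the recursion (1) for blocks of $k$ layers, with kernel $\theta_k$ in place of $\theta_1$. Renewal theory [21] then gives, for every fixed $d$ and $k$ as $t\to\infty$, a mean square width $\sim b_k(d)t$ with

$$b_k(d)=\frac{k^2\operatorname{Var}\tau_k}{(E\tau_k)^3}>0.$$

The case $k=1$ is the amplitude found by NV, and their conclusion $\beta=\frac12$ holds for the whole family. In high dimensions Result A supplies the kernel explicitly, and gives $b_k(d)\sim\pi^2/(6kd^2)$ uniformly for $k\le Ad\log^2d$.

We close by noting that our error terms decay slowly, so (4) is not proposed as a numerical approximation for $d=2$. The method also stops short of the limit $t\to\infty$ at fixed $d$, where the question of an upper critical dimension is decided. It would be interesting to know for how long (3) remains valid if the times $t_k$ are suitably corrected.

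---

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] M. Prähofer and H. Spohn, Phys. Rev. Lett. **84**, 4882 (2000).

[3] D. Kashchiev, J. Cryst. Growth **40**, 29 (1977).

[4] M. C. Bartelt and J. W. Evans, J. Phys. A **26**, 2743 (1993).

[5] T. J. Newman and A. Volmer, J. Phys. A **29**, 2285 (1996).

[6] E. Ben-Naim, A. R. Bishop, I. Daruka and P. L. Krapivsky, arXiv:cond-mat/9711249.

[7] B. Bollobás and G. Brightwell, Trans. Amer. Math. Soc. **324**, 59 (1991).

[8] G. Brightwell and M. Luczak, arXiv:1510.05612, Sec. 2.

[9] R. Basu, V. Sidoravicius and A. Sly, arXiv:2604.01214; S. Armstrong and A. Bou-Rabee, arXiv:2610.42124.

[10] L. Addario-Berry and B. Reed, Ann. Probab. **37**, 1044 (2009); E. Aïdékon, Ann. Probab. **41**, 1362 (2013). The rotation argument goes back to Sparre Andersen.

[11] N. Kistler, A. Schertzer and M. A. Schmidt, arXiv:1808.04598.

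[12] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

[13] N. H. Kuiper, Indag. Math. **22**, 38 (1960).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017), Ch. 4.

[15] W. Beckner, Ann. Math. **102**, 159 (1975); H. J. Brascamp and E. H. Lieb, Adv. Math. **20**, 151 (1976). For its use in bounding densities of sums see S. G. Bobkov and G. P. Chistyakov, J. Math. Sci. **199**, 100 (2014).

[16] N. Ross, Probab. Surveys **8**, 210 (2011), Sec. 4.3.

[17] C. Borell, Ark. Mat. **12**, 239 (1974).

[18] B. Klartag and J. Lehec, arXiv:2412.15044.

[19] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).

[20] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975); **34**, 33 (1976).

[21] W. L. Smith, J. Roy. Statist. Soc. B **20**, 243 (1958).
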